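# Asymptotic behavior of orthonormal polynomials without the Direct Cauchy Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E\subset\mathbb R$ be a regular compact set. Let $\sigma$ satisfy the Szegő condition on $E$, with an arbitrary singular part and with mass points outside $E$ subject to the Blaschke condition. We show that the asymptotic formula of Peherstorfer and Yuditskii for the orthonormal polynomials holds as $n\to\infty$ outside a set of density zero. On every Widom set it holds both on and off the support, with no assumption on the Direct Cauchy Theorem or on the frequencies. On all other sets it says that the Widom factors tend to infinity in density. For Widom sets the result is sharp: the exceptional set can be omitted for all $\sigma$ if and only if the Direct Cauchy Theorem holds, and otherwise its density may decay arbitrarily slowly. As consequences, the recurrence coefficients on a Widom set are almost periodic in the sense of Weyl, and the geometric mean of the Widom factors has an explicit limit.

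## Introduction

We study the orthonormal polynomials $P_n(z)=\frac{z^n}{p_0\cdots p_n}+\dots$ of a compactly supported positive measure $\sigma$ on $\mathbb R$, and the coefficients in
$$zP_n=p_nP_{n-1}+q_nP_n+p_{n+1}P_{n+1}.\tag{0.1}$$
Their strong asymptotics were found by Szegő [12] for one interval and by Widom [14] for finitely many. Peherstorfer and Yuditskii [7] treated homogeneous sets. They allowed a singular part, and infinitely many mass points subject to a Carleson condition, which they later relaxed to the Blaschke condition [8]. Another approach was developed for finite gap sets in [4]. Christiansen [3] extended it to all Widom sets with the Direct Cauchy Theorem, which is the most general setting in which we know the asymptotics to have been proved.

Throughout, $E=[b_0,a_0]\setminus\bigcup_{j\ge1}(a_j,b_j)$ is regular for the Dirichlet problem and is scaled to have capacity $1$. Let $G(z)$ and $\omega$ be the Green function and the harmonic measure of $\Omega=\bar{\mathbb C}\setminus E$ with respect to infinity. Let $c_j\in(a_j,b_j)$ be the critical points of $G$. We call $E$ a *Widom set* if
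$$\mathcal W:=\sum_jG(c_j)<\infty .$$

Let $z:\mathbb D/\Gamma\to\Omega$ be the uniformization with $z(0)=\infty$ and $(\zeta z)(0)>0$. It carries the normalized Lebesgue measure $dm$ on $\mathbb T$ to $\omega$. Functions on $\Omega$ and on $E$ are identified with their lifts. Let $B_y$ be the Blaschke product with $|B_y|=e^{-G(\cdot,y)}$ and $B_y(0)>0$, and let $\mu_y\in\Gamma^*$ be its character. For $y=\infty$ we write $b$ and $\mu$, normalized by $(bz)(0)=1$. For $\beta\in\Gamma^*$ put
$$H^p(\beta)=\{f\in H^p:\ f\circ\gamma=\beta(\gamma)f,\ \gamma\in\Gamma\}.$$
Let $K^\beta$ be the normalized reproducing kernel of $H^2(\beta)$ at the origin, with $K^\beta=0$ if the space is trivial.

For a Widom set let $\Delta=\prod B_{c_j}$, with character $\nu$. The *Direct Cauchy Theorem* is the statement
$$\int_{\mathbb T}\frac f\Delta\,dm=\frac{f(0)}{\Delta(0)},\qquad f\in H^1(\nu).\tag{DCT}$$
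It holds for homogeneous sets but fails for some Widom sets [6, 16].

**Definition.** A measure $\sigma$ is in the *Szegő class* of $E$ if its support is $E\cup X$, where $X=\{x_l\}\subset\mathbb R\setminus E$ accumulates only to $E$, and
$$d\sigma=\rho\,d\omega+d\sigma_s,\quad \sigma_s\perp\omega,\qquad \log\rho\in L^1(\omega),\qquad\sum_lG(x_l)<\infty .$$
Let $D$ be the outer function with $|D|^2=\rho$ and $D(0)>0$. Put $B=\prod B_{x_l}$ and $\Phi=D/B$. The character $\alpha$ of $\Phi$ is called the character of $\sigma$.

Without (DCT), the known results on the Widom factors $p_0\cdots p_n$ are bounds. They stay between two positive constants on a Widom set (Christiansen [2]), and they are unbounded on any other regular set (Alpan and Zinchenko [1]). Volberg and Yuditskii [13] showed that, without (DCT), $H^2(\beta)$ contains a second natural Hardy space $\check H^2(\beta)$, and that the two coincide for almost every $\beta\in\Gamma^*$. Assuming also independent frequencies and absolutely continuous spectra, they deduced that no reflectionless Jacobi matrix with spectrum $E$ is almost periodic. For almost periodicity of reflectionless Schrödinger potentials see the recent preprint [5].

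This leaves three questions.

a) Does an asymptotic formula for $P_n$ survive on every Widom set?

b) Is (DCT) needed for it to hold along the whole sequence?

c) What happens when the Widom condition fails?

The Main Theorem in Section 5 answers all three. Here is its content for the leading coefficients.

**Corollary 0.1.** *For every $\sigma$ in the Szegő class of $E$,*
$$\frac{\sqrt2\,\Phi(0)}{p_0\cdots p_n}-K^{\alpha\mu^n}(0)\to0\tag{0.2}$$
*as $n\to\infty$ outside a set of density zero. If $E$ is not a Widom set, both terms tend to zero there. If $E$ is a Widom set, both are bounded away from zero, and (0.2) holds along the whole sequence for all $\sigma$ if and only if (DCT) holds.*

The sufficiency of (DCT) is the known part [3, 7, 8]; we obtain it again with a short proof. The kernels of [7] are those of forms, and differ from ours by a fixed outer factor and a shift of the character.

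The proof has three ingredients.

First, the characters $\alpha\mu^n$ fill only a coset of a closed subgroup of $\Gamma^*$. This coset has Haar measure zero when the frequencies are dependent, so the almost everywhere theorem of [13] does not apply. We prove that the mean of $\log K^\beta(0)$ equals $-\mathcal W/2$ on *every* coset.

Second, we replace the approximation of measures in [7] by an a priori estimate for the functions of the second kind, which does not involve (DCT). The use of these functions, of rank one perturbations, and of the asymptotic orthogonality of incoming and outgoing waves comes from [7].

Third, when (DCT) fails, a Riesz product changes the character of a measure by factors that polynomials of moderate degree do not detect.

Section 1 collects preliminaries. Sections 2, 3 and 4 contain the three ingredients, and Section 5 the Main Theorem with its corollaries.

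## 1. Preliminaries: function theory in the complement of a Widom set

The following remarks apply to every $E$. A bounded sequence $f_n\in H^2(\beta_n)$ with $\beta_n\to\beta$ has a subsequence converging weakly, hence locally uniformly, to an element of $H^2(\beta)$. If $f\in H^2(\beta)$ has a zero of order $l$ at the origin, then $z^lf\in H^2(\beta)$ does not vanish there. So $K^\beta(0)>0$ whenever $H^2(\beta)\ne\{0\}$.

Now let $E$ be a Widom set, and put $R(z)=\int\frac{d\omega(x)}{z-x}$. We use the following known facts [9, 11]; see also [2, 13].

**(A)** The measures $\omega$ and $dx|_E$ are mutually absolutely continuous, and $R(x\pm i0)=\mp i\pi\omega'(x)$ a.e. on $E$.

**(B)** Let $F$ be meromorphic in $\Omega$, with a lift of bounded characteristic. For a.e. $t\in\mathbb T$ the boundary value of the lift is $F(z(t)\pm i0)$. The sign does not depend on $F$ and is opposite at $t$ and $\bar t$. In particular,
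$$\int_{\mathbb T}|F|\,dm=\frac12\int_E\big(|F(x+i0)|+|F(x-i0)|\big)\,d\omega .$$

**(C)** [11, Theorem D] Let $F$ be meromorphic in $\Omega$ with $\operatorname{Im}F(z)/\operatorname{Im}z>0$, and let its poles satisfy the Blaschke condition. Then its lift is of bounded characteristic and has no singular inner factor in the numerator or the denominator.

The zeros of $R$ are $\infty$ and the points $c_j$, so (C) shows that $R/(b\Delta)$ is outer.

Call $f$ *symmetric* if $f(\bar\zeta)=\overline{f(\zeta)}$. The functions $z$, $b$ and $B_x$ with $x$ real are symmetric. So is any outer function that is positive at $0$ and whose modulus is lifted from $E$. The next lemma is a standard form of Jacobi inversion.

**Lemma 1.1.** *For a Widom set, every $\beta\in\Gamma^*$ is the character of a product $\prod B_{x_j}$ with at most one $x_j$ in each gap $(a_j,b_j)$.*

*Proof.* Put $B_x=1$ for $x\in\{a_j,b_j\}$, and glue $[a_j,b_j]$ into a circle. Since $G(x_j)\le G(c_j)$, the map $(x_j)\mapsto\prod\mu_{x_j}$ is continuous on the product of these circles.

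On the standard generators of $\Gamma$ we have $\mu_x(\gamma_k)=e^{2\pi i\omega(E_k,x)}$, where $E_k=E\cap[b_k,a_0]$. The increment of $\omega(E_k,x)$ along $[a_j,b_j]$ is $\delta_{jk}$. Hence the induced map from the first $N$ circles to the first $N$ coordinates of $\Gamma^*$ has degree one, and is onto. The image of the full map is therefore dense, and it is compact. ∎

## 2. Averaging along the orbit of the Green character

Let $M$ be the closure of $\{\mu^n\}$ in $\Gamma^*$, with Haar probability measure $dh$. We transfer this measure to each coset $\alpha M$. Multiplication by $\mu$ is minimal and uniquely ergodic on $\alpha M$. Put
$$\lambda(\beta)=\log K^\beta(0)\in[-\infty,0].$$

Following Widom [15], we exhaust $\Omega$ by the domains $\Omega_\epsilon=\{G>\epsilon\}$, where $\epsilon>0$ is not a critical value. The boundary of $\Omega_\epsilon$ consists of finitely many analytic curves $C_0,\dots,C_g$. Its Green function is $G-\epsilon$, so its Green character is the restriction of $\mu$. Its Widom sum is $\mathcal W_\epsilon=\sum(G(c_j)-\epsilon)_+$. Let $\nu_\epsilon$ be the character of its Widom function $\Delta_\epsilon$.

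For a character $\beta$ of $\Omega_\epsilon$, let $k_\epsilon^\beta(y)$ be the maximum of $|f(y)|^2$ over the unit ball of the corresponding Hardy space. The norm is taken with respect to harmonic measure at infinity. Put $\lambda_\epsilon(\beta)=\frac12\log k_\epsilon^\beta(\infty)\le0$.

The number $k^\beta_\epsilon(y)$ is positive and continuous in $\beta$. Indeed, every character of $\Omega_\epsilon$ is carried by a bounded invertible function, whose modulus can be taken uniformly close to $1$ when the character is close to $1$. We also have the classical duality
$$\lambda_\epsilon(\beta)+\lambda_\epsilon(\nu_\epsilon/\beta)=-\mathcal W_\epsilon .\tag{2.1}$$
See [13, §2.4]; $\Omega_\epsilon$ is conformally equivalent to the complement of finitely many intervals, where (DCT) holds. In particular $-\mathcal W_\epsilon\le\lambda_\epsilon\le0$.

**Lemma 2.1.** *For every character $\beta$ of $\Omega_\epsilon$,*
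$$\Lambda(\beta):=\int_M\lambda_\epsilon(\beta h)\,dh=-\tfrac12\mathcal W_\epsilon .$$

*Proof.* In this proof $G(\cdot,\cdot)$, $\mu_y$ and $k$ refer to $\Omega_\epsilon$. The functions of character $\beta$ that vanish at $y$ are the products of the Blaschke factor at $y$ with functions of character $\beta/\mu_y$. So the Gram determinant of the reproducing kernels at $y$ and $\infty$ can be computed in two ways:
$$k^\beta(y)\,e^{-2G(\infty,y)}k^{\beta/\mu_y}(\infty)=k^\beta(\infty)\,e^{-2G(y,\infty)}k^{\beta/\mu}(y).$$
The Green function is symmetric, so
$$\frac{k^{\beta/\mu_y}(\infty)}{k^\beta(\infty)}=\frac{k^{\beta/\mu}(y)}{k^\beta(y)} .$$
Replace $\beta$ by $\beta h$, take logarithms, and integrate over $M$. The right-hand side contributes zero because $\mu\in M$. Thus $\Lambda(\beta/\mu_y)=\Lambda(\beta)$ for every $y$.

The characters $\mu_y$ generate a dense subgroup of the character torus. Otherwise there would be integers $n_1,\dots,n_g$, not all zero, such that the combination of harmonic measures $\sum_{i\ge1}n_i\omega_\epsilon(C_i,y)$ is an integer for all $y$. This function would be constant, whereas it equals $0$ on $C_0$ and $n_i$ on $C_i$.

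Since $\Lambda$ is continuous, it is constant. Integrating (2.1) gives its value. ∎

The norm in $\Omega_\epsilon$ of a fixed function increases to its norm in $\Omega$ as $\epsilon\downarrow0$. By a normal family argument, $\lambda_\epsilon(\beta)\downarrow\lambda(\beta)$ for $\beta\in\Gamma^*$. In particular $\lambda$ is upper semicontinuous.

For a Widom set define the lower semicontinuous function
$$\lambda_*(\beta)=-\mathcal W-\lambda(\nu/\beta).$$
By [13, §2.4], $e^{\lambda_*(\beta)}$ is the value at the origin of the normalized kernel of $\check H^2(\beta)$. We have
$$-\mathcal W\le\lambda_*\le\lambda\le0 .\tag{2.2}$$
To check the middle inequality, note that $|\Delta_\epsilon|\downarrow|\Delta|$, so $\nu_\epsilon\to\nu$ on every loop. A subsequence of the extremal functions of character $\nu_\epsilon/\beta$ therefore converges to a function in the unit ball of $H^2(\nu/\beta)$. By (2.1), its value at the origin is $e^{-\mathcal W-\lambda(\beta)}$.

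**Definition.** For a Widom set, $\beta$ is *rigid* if $\lambda_*(\beta)=\lambda(\beta)$. For any other set, $\beta$ is *rigid* if $H^2(\beta)=\{0\}$.

**Lemma 2.2.** *For every $\alpha\in\Gamma^*$,*
$$\int_M\lambda(\alpha h)\,dh=-\tfrac12\mathcal W ,\tag{2.3}$$
*and almost every character in $\alpha M$ is rigid.*

*Proof.* Formula (2.3) follows from Lemma 2.1 by monotone convergence.

If $\mathcal W<\infty$, apply (2.3) also to $\nu/\alpha$. It shows that $\lambda_*$ has mean $-\mathcal W/2$ on $\alpha M$, and (2.2) gives $\lambda_*=\lambda$ a.e.

Let $\mathcal W=\infty$. The function $\lambda_\epsilon$ takes values in $[-\mathcal W_\epsilon,0]$ and has mean $-\mathcal W_\epsilon/2$. Hence $\lambda\le\lambda_\epsilon\le-\mathcal W_\epsilon/4$ on a subset of $\alpha M$ of measure at least $1/3$. Since $\mathcal W_\epsilon\to\infty$, the rigid characters have measure at least $1/3$. Their complement is mapped into itself by multiplication by $\mu$, because $bH^2(\beta)\subset H^2(\beta\mu)$. By ergodicity the complement is a null set. ∎

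The next lemma is known [6, 13]; we include the proof.

**Lemma 2.3.** *For a Widom set, (DCT) holds if and only if every character is rigid.*

*Proof.* Applying (DCT) to $K^\beta K^{\nu/\beta}$ gives $K^\beta(0)K^{\nu/\beta}(0)\le\Delta(0)=e^{-\mathcal W}$. This means $\lambda(\beta)\le\lambda_*(\beta)$.

Conversely, any $f\in H^1(\nu)$ is a product of two character-automorphic functions of $H^2$ norm $\|f\|_1^{1/2}$. If all characters are rigid, then $|f(0)|\le\Delta(0)\|f\|_1$. By the Hahn–Banach theorem, $f(0)/\Delta(0)=\int fg\,dm$ for some $g$ with $|g|\le1$. Taking $f=\Delta$ forces $g=\bar\Delta$. ∎

## 3. From polynomials to limit functions

Let $\sigma$ be in the Szegő class, and put
$$r(z)=\int\frac{d\sigma(x)}{x-z},\qquad Q_n(z)=\int\frac{P_n(x)\,d\sigma(x)}{z-x},\qquad u_n=\sqrt2\,\Phi b^nP_n .$$
Then $u_n$ has character $\alpha\mu^n$, and $u_n(0)=\sqrt2\,\Phi(0)/(p_0\cdots p_n)$.

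Our a priori estimate is a form of the well-known boundedness of the normalized Cauchy transform (compare [10]).

**Lemma 3.1.** $\displaystyle\int_{\mathbb R}\Big|\frac{Q_n(x+i0)}{r(x+i0)+i}\Big|^2dx\le\pi .$

*Proof.* For $\operatorname{Im}z>0$ put $\xi=Q_n/(r+i)$. Expanding the square gives
$$\varphi(z):=\int\frac{P_n^2\,d\sigma}{x-z}-\frac{Q_n(z)^2}{r(z)+i}
=i|\xi(z)|^2+\int\frac{|P_n(x)+\xi(z)|^2}{x-z}\,d\sigma(x).$$
Thus $\varphi$ is holomorphic, $\operatorname{Im}\varphi\ge|\xi|^2$, and $\varphi(z)\sim-1/z$ at infinity. So $\varphi$ is the Stieltjes transform of a probability measure, and $\int\operatorname{Im}\varphi(x+i0)\,dx\le\pi$. ∎

**Lemma 3.2.** *Every sequence $n\to\infty$ with $\alpha\mu^n\to\beta$ has a subsequence along which $Bu_n\to Bu$ weakly in $H^2$, where $u\in H^2(\beta)$. With $s=\Phi/\bar\Phi$,*
$$\|u_n-u-sb^{2n}\bar u\|^2+2\int P_n^2\,d\sigma_s\to2-2\|u\|^2 .\tag{3.1}$$
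*In particular $\|u\|\le1$. If $E$ is a Widom set, then*
$$\lambda_*(\beta)\le\log u(0)\le\lambda(\beta).\tag{3.2}$$

*Proof.* The functions $Bu_n=\sqrt2Db^nP_n$ belong to $H^2$, and $\|u_n\|^2=2-2\int P_n^2d\sigma_s$. Pass to a weakly convergent subsequence. Since $|P_n(x_l)|\le\sigma(\{x_l\})^{-1/2}$ and $|b(x_l)|<1$, the limit vanishes at the zeros of $B$. So it equals $Bu$ with $u\in H^2(\beta)$.

Because $P_n$ is real on $\mathbb T$, we have $u_n=sb^{2n}\bar u_n$ there. Hence both $\langle u_n,u\rangle$ and $\langle u_n,sb^{2n}\bar u\rangle=\langle u,u_n\rangle$ tend to $\|u\|^2$. Also $\langle sb^{2n}\bar u,u\rangle\to0$, since $b^{2n}\to0$ weak-$*$ in $L^\infty$. Expanding the norm gives (3.1). The upper bound in (3.2) follows from $\|u\|\le1$.

Now let $E$ be a Widom set, and define
$$v_n=\frac{\Delta Q_n}{\sqrt2\,R\,\Phi b^n}=\frac1{\sqrt2\,D}\cdot\frac{b\Delta}{R}\cdot\frac{BQ_n}{b^{n+1}} .$$
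The function $Q_n+rP_n$ is a polynomial of degree less than $n$, so $b^nBQ_n$ is of Smirnov class by (C). By orthogonality, $Q_n=p_0\cdots p_n\,z^{-n-1}+\dots$ at infinity. Therefore $v_n$ is of Smirnov class, has character $\nu/(\alpha\mu^n)$, and satisfies
$$u_n(0)v_n(0)=\Delta(0).\tag{3.3}$$

By (A) and (B), $\operatorname{Re}(Q_n/R)=\rho P_n$ on $\mathbb T$. Substituting $Q_n/R=\sqrt2\,\Phi b^nv_n/\Delta$, we get
$$\Delta\bar u_n=v_n+\Delta^2\,\bar s\;\overline{b^{2n}v_n}\qquad\text{on }\mathbb T.\tag{3.4}$$

Let $A$ be the outer function with $|A|^2=\rho|R|/|r(x+i0)+i|^2$. It exists by (C) and because $|r(x+i0)+i|\ge1$. Since $d\omega=|R|\,dx/\pi$, Lemma 3.1 gives
$$\|Av_n\|^2=\frac1{2\pi}\int_E\Big|\frac{Q_n}{r+i}(x+i0)\Big|^2dx\le\frac12 .$$
So $Av_n$ is bounded in $H^2$. Passing to a further subsequence, $Av_n\to Av$ weakly, where $v$ is of Smirnov class and has character $\nu/\beta$. Moreover $b^{2n}Av_n\to0$ weakly, since this sequence is bounded in $H^2$ and tends to zero in $\mathbb D$.

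Take weak limits in (3.4) on each of the sets $\{|A|>\delta\}\subset\mathbb T$. We obtain $v=\Delta\bar u$ a.e. Hence $v\in H^2(\nu/\beta)$ and $\|v\|\le1$. By (3.3),
$$u(0)=\Delta(0)/v(0)\ge\Delta(0)/K^{\nu/\beta}(0)=e^{\lambda_*(\beta)} .\qquad ∎$$

## 4. Failure of the Direct Cauchy Theorem. A Riesz product

In this section $E$ is a Widom set. The first lemma says that a small outer factor restores the Cauchy formula. The idea of passing from $H^2$ to $\check H^2$ by means of a factor close to $1$ is taken from [13].

**Lemma 4.1.** *Let $O$ be an outer function of character $\chi$ with $|O|\le1$, $O(0)>0$ and $OR\in L^\infty$. Then*
$$\lambda(\beta/\chi)+\log O(0)\le\lambda_*(\beta),\qquad\beta\in\Gamma^* .$$

*Proof.* Put $f=OK^{\beta/\chi}K^{\nu/\beta}$. Then $f\in H^1(\nu)$ and $\|f\|_1\le1$. We must show that $c=f(0)/\Delta(0)$ satisfies $|c|\le1$.

The function $F=fR/\Delta$ is single-valued and of Smirnov class, and $F=c/z+O(z^{-2})$ at infinity. Since $OR$ is bounded, its lift lies in $H^1$. So $|F|$ has a harmonic majorant in $\Omega$, and hence in each half-plane $\mathbb C_\pm$.

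It follows that $F-c/(z\pm i)$ is of Smirnov class in $\mathbb C_\pm$. Its boundary values are locally integrable and are $O(x^{-2})$ at infinity. It therefore belongs to the Hardy space $H^1(\mathbb C_\pm)$, and its integral over $\mathbb R$ vanishes. Subtracting the two identities gives
$$\int_E\big(F(x+i0)-F(x-i0)\big)\,dx=-2\pi ic .$$
By (A) and (B), the left-hand side has modulus at most $2\pi\|f\|_1$. ∎

Put $w_k=\big(1+\eta_k(1+|R|)\big)^{-1}$, where $\eta_k$ decreases strictly to $0$, so fast that
$$\int(1-w_k^2)^{1/2}\,d\omega\le4^{-k}.$$
Let $O_k$ be the outer function with modulus $w_k$ and $O_k(0)>0$, and let $\chi_k$ be its character. Lemma 4.1 applies to each $O_k$. By dominated convergence $\log w_k\to0$ in $L^1(\omega)$, so $O_k(0)\to1$ and $\chi_k\to1$.

**Lemma 4.2.** *There are weights $\Pi_{k,m}$ on $E$, each bounded above and away from zero, with the following properties.*

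1. *For fixed $k$, $\Pi_{k,m}\to1$ weak-$*$ in $L^\infty(\omega)$ as $m\to\infty$.*
2. *If $m_1,m_2,\dots$ are successively chosen large enough, then $\rho_k=\prod_{i<k}\Pi_{i,m_i}$ converges in $L^1(\omega)$ to a weight $\rho$ with $\log\rho\in L^1(\omega)$.*
3. *The outer functions $D_k$ and $D$ of $\rho_k$ and $\rho$ have the same characters and the same values at $0$ as $O_1/O_k$ and $O_1$, respectively.*

*Proof.* The ratio $w_k/w_{k+1}$ is bounded away from $0$ and from $1$. Multiply the outer function of modulus $(1-w_k^2/w_{k+1}^2)^{1/2}$ by a Blaschke product of the inverse character, given by Lemma 1.1. This yields a symmetric automorphic function $g_k$ with
$$1-|g_k|^2=w_k^2/w_{k+1}^2\ \text{ on }\mathbb T,\qquad\|g_k\|_\infty<1,\qquad\|g_k\|_1\le4^{-k}.$$
In the same way, $b$ times a Blaschke product of character $\mu^{-1}$ is a symmetric automorphic inner function $\theta$ with $\theta(0)=0$. Define
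$$\Pi_{k,m}=\frac{1-|g_k|^2}{|1-g_k\theta^m|^2}=\operatorname{Re}\frac{1+g_k\theta^m}{1-g_k\theta^m}.$$
By symmetry and (B), this is a function on $E$. For fixed $k$, the last fraction is bounded in $H^\infty$ and tends to $1$ in $\mathbb D$. This proves property 1.

Put $S=\sum2^k|g_k|$, so that $\int S\,d\omega\le1$. By property 1 we can choose the $m_k$ successively so that $\int S\rho_k\,d\omega<2$ for all $k$. Considering the cases $|g_k|\le\frac12$ and $|g_k|>\frac12$ separately, we find
$$|\Pi_{k,m}-1|\le4|g_k|(1+\Pi_{k,m}).$$
Hence
$$\|\rho_{k+1}-\rho_k\|_1\le4\cdot2^{-k}\int S(\rho_k+\rho_{k+1})\,d\omega\le2^{4-k},$$
and $\rho_k$ converges in $L^1$.

Finally,
$$D_k=\frac{O_1}{O_k}\prod_{i<k}\big(1-g_i\theta^{m_i}\big)^{-1}.$$
The function $\log|1-g_i\theta^{m_i}|$ has mean zero, and its positive part is at most $|g_i|$. So its $L^1$ norm is at most $2\cdot4^{-i}$. Thus $\log\rho_k\to\log\rho$ in $L^1$, and $D_k\to D$ locally uniformly. This proves properties 2 and 3. ∎

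**Lemma 4.3.** *Suppose that (DCT) fails, and let $\delta_N\to0$. Then there are a measure $\sigma$ in the Szegő class and a number $\varkappa>0$ with the following properties.*

1. *$\sigma$ is absolutely continuous on $E$ and has at most one mass point in each gap. If $M=\Gamma^*$, it has no mass points.*
2. *For infinitely many $N$, at least $\delta_NN$ of the integers $n\le N$ satisfy $\log u_n(0)\le\lambda_*(\alpha\mu^n)-\varkappa$.*
3. *There is no uniformly almost periodic sequence $\{p_n'\}$ with $p_n-p_n'\to0$.*

*Proof.* **Choice of a coset.** Suppose that $\lambda_*$ were continuous on every coset of $M$. Then so would be $\lambda(\cdot)=-\mathcal W-\lambda_*(\nu/\cdot)$. By Lemma 2.2 all characters would be rigid, contrary to Lemma 2.3.

Since $\lambda_*$ is lower semicontinuous, there are therefore $\beta$ and $\varkappa>0$ such that the open set
$$U=\{\lambda_*>\lambda_*(\beta)+2\varkappa\}$$
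meets $\beta M$ in every neighborhood of $\beta$.

If $M=\Gamma^*$, put $X=\emptyset$ and $\alpha=\chi_1$. Otherwise use Lemma 1.1 to choose $X$ so that $B$ has character $\chi_1/\beta$, and put $\alpha=\beta$. In both cases $\beta\in\alpha M$. Fix a finite measure $\tau$ with positive masses exactly at the points of $X$, and set
$$\sigma_k=\rho_k\omega+\tau,\qquad\sigma=\rho\,\omega+\tau .$$
For any choice of the $m_i$ allowed in Lemma 4.2, property 1 holds, and these measures have characters $\alpha/\chi_k$ and $\alpha$. Their functions $\Phi_k$ and $\Phi$ satisfy $O_k(0)\Phi_k(0)=\Phi(0)=O_1(0)/B(0)$.

By Lemma 4.1 and the upper semicontinuity of $\lambda$, there are open neighborhoods $V_k$ shrinking to $\beta$ such that
$$\lambda(\beta'\mu^l/\chi_k)+\log O_k(0)<\lambda_*(\beta\mu^l)+\tfrac1k,\qquad\beta'\in\overline{V_k},\quad0\le l\le k .$$
The set $\{n:\alpha\mu^n\in V_k\cap U\}$ has positive lower density.

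**The induction.** Suppose that $m_1,\dots,m_{k-1}$, and hence $\sigma_k$, have been chosen. Apply Lemma 3.2 to $\sigma_k$. For all large $n$ with $\alpha\mu^n\in V_k\cap U$ it gives
$$\log\frac{\sqrt2\,\Phi(0)}{(p_0\cdots p_{n+l})(\sigma_k)}<\lambda_*(\beta\mu^l)+\tfrac1k,\qquad0\le l\le k .\tag{4.1}$$
Choose $N_k$ and a nonempty set $T_k\subset[k,N_k]$ of such integers with $\#T_k\ge\delta_{N_k}N_k$.

The inequalities (4.1) for $n\in T_k$ are strict and involve only finitely many moments. By property 1 of Lemma 4.2, we can take $m_k$ so large that they, and the corresponding inequalities from all earlier steps, remain true for $\sigma_{k+1}$. In the limit, the measure $\sigma$ satisfies
$$\log u_{n+l}(0)\le\lambda_*(\beta\mu^l)+\tfrac1k,\qquad n\in T_k,\quad0\le l\le k .\tag{4.2}$$
Since $\alpha\mu^n\in U$ for $n\in T_k$, the case $l=0$ proves property 2.

**Almost periodicity.** Suppose that $p_n=f(g^n)+o(1)$, where $f$ is continuous on a compact Abelian group $\mathcal G$ in which the powers of $g$ are dense. Replacing $\mathcal G$ by the closure of $\{(g^n,\mu^n)\}$, we may assume that there is a continuous homomorphism $\iota:\mathcal G\to M$ with $\iota(g)=\mu$.

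For a.e. $x\in\mathcal G$, both $\alpha\iota(x)$ and $\alpha\iota(x)/\mu$ are rigid. Let $n\to\infty$ with $g^n\to x$. Since $p_n=u_{n-1}(0)/u_n(0)$, inequality (3.2) gives
$$\log f(x)=\lambda(\alpha\iota(x)/\mu)-\lambda(\alpha\iota(x)).$$
So $f$ is invariant under each element of $\ker\iota$ almost everywhere, and by continuity everywhere. Thus $f$ factors through $M$. Consequently, for each $l\ge0$, the ratio
$$u_{n+l}(0)/u_n(0)=(p_{n+1}\cdots p_{n+l})^{-1}$$
has one and the same limit along all sequences $n\to\infty$ with $\alpha\mu^n\to\beta$. Taking $n\in T_k$ and using (4.2) and (3.2), we see that the logarithm of this limit is $\lambda_*(\beta\mu^l)-\lambda_*(\beta)$.

Now apply (3.2) at a point of $V_k\cap U\cap\alpha M$. It gives $n_k\ge k$ with $\alpha\mu^{n_k}\in V_k$ and $\log u_{n_k}(0)>\lambda_*(\beta)+2\varkappa$. Hence
$$\lambda(\beta\mu^l)\ge\limsup_k\log u_{n_k+l}(0)\ge\lambda_*(\beta\mu^l)+2\varkappa,\qquad l\ge0 .$$
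The set $\{\lambda-\lambda_*\ge2\varkappa\}$ is closed, so it contains all of $\beta M$. This contradicts Lemma 2.2. ∎

## 5. Main Theorem

A set of positive integers has *uniform density zero* if it has $o(N)$ elements in intervals of length $N$, uniformly in the position of the interval.

**Theorem.** *Let $E\subset\mathbb R$ be a regular compact set of capacity $1$, and let $\sigma$ be in its Szegő class, with character $\alpha$.*

**(i)** *There is a set $\mathcal N\subset\mathbb N$ of density zero such that, as $n\to\infty$ outside $\mathcal N$,*
$$\sqrt2\,b^nP_n-\frac{K^{\alpha\mu^n}}{\Phi}\to0\quad\text{uniformly on compact subsets of }\mathbb D.\tag{5.1}$$
*If $E$ is a Widom set, then $K^{\alpha\mu^n}(0)\ge e^{-\mathcal W}$, and along the same $n$*
$$\int_{\mathbb T}\Big|P_n-\sqrt2\operatorname{Re}\frac{K^{\alpha\mu^n}}{\Phi b^n}\Big|^2\rho\,dm+\int P_n^2\,d\sigma_s\to0 .\tag{5.2}$$
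*If $E$ is not a Widom set, then both terms in (5.1) tend to zero along these $n$. In particular $p_0\cdots p_n\to\infty$ outside $\mathcal N$.*

*Moreover, these limits hold along every sequence for which all limit points of $\alpha\mu^n$ are rigid. The set of $n$ at which one of the errors exceeds a given positive number has uniform density zero.*

**(ii)** *Let $E$ be a Widom set. If (DCT) holds, one can take $\mathcal N=\emptyset$.*

*If (DCT) fails, then for every sequence $\delta_N\to0$ there is a measure in the Szegő class for which any set $\mathcal N$ as in (5.1) satisfies $\#(\mathcal N\cap[1,N])\ge\delta_NN$ for infinitely many $N$. This measure is absolutely continuous on $E$ and has at most one mass point in each gap. It has no mass points if $1$ and the frequencies $\omega(E\cap[b_j,a_0])$ are rationally independent.*

*Proof.* Let $n\to\infty$ with $\alpha\mu^n\to\beta$, where $\beta$ is rigid. Let $u$ be any limit function given by Lemma 3.2.

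If $E$ is not a Widom set, then $u=0$. Every weak limit of $K^{\alpha\mu^n}$ also lies in $H^2(\beta)=\{0\}$. So both terms in (5.1) tend to zero.

Let $E$ be a Widom set. By (3.2), $u$ lies in the unit ball of $H^2(\beta)$ and $u(0)=K^\beta(0)$. The extremal function is unique, so $u=K^\beta$. The same argument applies to any weak limit of $K^{\alpha\mu^n}$, because
$$\liminf\lambda(\alpha\mu^n)\ge\liminf\lambda_*(\alpha\mu^n)\ge\lambda_*(\beta)=\lambda(\beta).$$
All these functions have norm one, so $K^{\alpha\mu^n}\to K^\beta$ in $H^2$. Since $\sqrt2\,b^nP_n=Bu_n/D$, we obtain (5.1). The right-hand side of (3.1) is now zero, which gives (5.2). By compactness of $\Gamma^*$, the limits hold along every sequence whose limit characters are all rigid.

Let $e_n$ be the sum of the errors in question, measuring local uniform convergence by a fixed metric. For $\eta>0$, let $F_\eta$ be the set of limit points of the sequence $\alpha\mu^n$ with $n$ restricted to $e_n>\eta$. It is a closed subset of $\alpha M$ containing no rigid character, so it has measure zero by Lemma 2.2.

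Choose a continuous function $\psi\ge0$ on $\alpha M$ that equals $1$ near $F_\eta$ and has arbitrarily small integral. Then $\psi(\alpha\mu^n)=1$ for all but finitely many $n$ with $e_n>\eta$. By unique ergodicity, $\{n:e_n>\eta\}$ has uniform density zero. The union of sufficiently distant tails of these sets, for $\eta=1,\frac12,\frac13,\dots$, is the required set $\mathcal N$. This proves (i).

If (DCT) holds, all characters are rigid by Lemma 2.3, and we may take $\mathcal N=\emptyset$.

If it fails, apply Lemma 4.3 with $\delta_N+N^{-1/2}$ in place of $\delta_N$; we may assume $\delta_N\ge0$. For the integers in property 2 we have
$$K^{\alpha\mu^n}(0)-u_n(0)\ge(1-e^{-\varkappa})e^{-\mathcal W}.$$
So all but finitely many of them belong to $\mathcal N$. Finally, independence of the frequencies means $M=\Gamma^*$, by Kronecker's theorem. ∎

Corollary 0.1 follows by evaluating (5.1) at the origin. The two-sided bounds in it come from (2.2) and (3.2).

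**Remark.** The failure in (ii) cannot be repaired by using another Hardy space between $\check H^2$ and $H^2$, even one depending on $\sigma$ and $n$. Indeed, in Lemma 4.3 the value $u_n(0)$ falls below the kernel of the smallest such space. We do not know whether the mass points in (ii) can always be avoided when the frequencies are dependent.

For a Widom set define
$$\mathcal P(\beta)=\frac{K^{\beta/\mu}(0)}{K^\beta(0)},\qquad
\mathcal Q(\beta)=\int x\,d\omega+\frac1{b'(0)}\Big(\log\frac{K^\beta}{K^{\beta\mu}}\Big)'(0).$$

**Corollary 5.1.** *Let $E$ be a Widom set and let $\sigma$ be in its Szegő class. Then, outside a set of density zero,*
$$p_n-\mathcal P(\alpha\mu^n)\to0,\qquad q_n-\mathcal Q(\alpha\mu^n)\to0 .\tag{5.3}$$
*Both coefficient sequences are almost periodic in the sense of Weyl. That is, they can be approximated by trigonometric polynomials in the seminorm*
$$\limsup_{N\to\infty}\ \sup_L\frac1N\sum_{n=L}^{L+N-1}|\cdot| .$$
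*They are asymptotic to uniformly almost periodic sequences for all $\sigma$ in the Szegő class if and only if (DCT) holds.*

*Proof.* By (0.1), $p_{n+1}P_{n+1}/P_n=z-q_n+O(1/z)$. Also $zb=1+z^{-1}\int x\,d\omega+O(z^{-2})$. Hence
$$p_n=\frac{u_{n-1}(0)}{u_n(0)},\qquad q_n=\int x\,d\omega+\frac1{b'(0)}\Big(\log\frac{u_n}{u_{n+1}}\Big)'(0).$$
So (5.3) follows from (5.1), and its errors exceed a given positive number only on a set of uniform density zero.

The functions $\mathcal P$ and $\mathcal Q$ are bounded. By the proof of the Theorem, they are continuous at each $\beta$ for which $\beta$ and $\beta\mu^{\pm1}$ are rigid, hence at almost every point of $\alpha M$. They can therefore be enclosed between trigonometric polynomials on $\alpha M$ whose difference has arbitrarily small integral. Unique ergodicity now gives Weyl almost periodicity.

Under (DCT), $\mathcal P$ and $\mathcal Q$ are continuous and (5.3) holds along the whole sequence. The converse is property 3 of Lemma 4.3. ∎

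**Corollary 5.2.** *For every regular compact set $E\subset\mathbb R$ of capacity $1$ and every $\sigma$ in its Szegő class,*
$$\lim_{N\to\infty}\frac1N\sum_{n<N}\log(p_0\cdots p_n)^2=\log2+\int\log\rho\,d\omega+2\sum_lG(x_l)+\sum_jG(c_j),\tag{5.4}$$
*where the value $+\infty$ is allowed.*

*Proof.* We have
$$\log(p_0\cdots p_n)^2=\log2+\int\log\rho\,d\omega+2\sum_l G(x_l)-2\log u_n(0),$$
and $u_n(0)$ is bounded above. If $\mathcal W=\infty$, then $u_n(0)\to0$ outside $\mathcal N$, and both sides of (5.4) are infinite.

If $\mathcal W<\infty$, then $\log u_n(0)-\lambda(\alpha\mu^n)$ is bounded by (3.2) and tends to zero outside $\mathcal N$. The function $\lambda$ is bounded, and it is continuous at rigid characters. So the averages of $\lambda(\alpha\mu^n)$ converge to its mean over $\alpha M$, which is $-\mathcal W/2$ by (2.3). ∎

The sum on the left of (5.4) is the logarithm of the $N\times N$ Hankel determinant of the moments of $\sigma$. In particular,
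$$\mathcal W\le\limsup_n\log(p_0\cdots p_n)^2-\int\log\rho\,d\omega-\log2 ,$$
with equality for a measure supported on an interval. The corresponding inequality of [1] has $\log(4/\pi)$ in place of $\log2$.
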